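\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\prune}{prune}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CMSO}{\textsf{CMSO}$_2$\xspace}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wei}{\mathfrak{w}}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{Sparse induced subgraphs in $P_7$-free graphs\\ of bounded clique number: a short proof}
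\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Czy\.zewska, Kluk, Pilipczuk, and Rz\k{a}\.zewski [ISAAC 2025] proved that in $P_7$-free graphs of bounded clique number one can find, in polynomial time, an optimum induced subgraph of bounded treewidth satisfying a fixed \CMSO formula. This covers \textsc{Max Weight Independent Set} and \textsc{Feedback Vertex Set}, among other problems.

We give a short proof of their theorem. We show directly that, for every solution, the input graph has a tree decomposition in which each bag contains boundedly many vertices of the solution and is built from boundedly many vertices by elementary operations. The proof needs no potential maximal cliques, no modules, and no separate treatment of bipartite graphs.
\end{abstract}

\section{Introduction}

Forbidding an induced subgraph is one of the simplest ways to restrict the input of an \textsf{NP}-hard graph problem. Forbidden paths have received particular attention, since for them even \textsc{Max Weight Independent Set} (MWIS) is not fully understood. A graph is \emph{$P_t$-free} if it has no induced path on $t$ vertices.

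\paragraph{Sparse induced subgraphs.}
Fomin, Todinca, and Villanger~\cite{FTV} placed MWIS in a large family of problems. Its members are specified by an integer $d\geq 0$ and a formula $\psi$ with one free vertex set variable. The formula is written in \CMSO, that is, in monadic second-order logic with quantification over sets of vertices and of edges, and with counting modulo constants.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
$(\tw\leq d,\psi)$-MWIS\\[3pt]
\emph{Input:} A graph $G$ and weights $\wei\colon V(G)\to\mathbb{Q}_+$.\\[3pt]
\emph{Task:} Call a pair $(S,X)$ with $X\subseteq S\subseteq V(G)$ \emph{feasible} if $\tw(G[S])\leq d$ and $G[S]\models\psi(X)$. Return a feasible pair maximizing $\wei(X)$, or report that there is none.}}
\end{center}

With a trivial formula, $d=0$ gives MWIS and $d=1$ gives the complement of \textsc{Feedback Vertex Set}. Building on the work of Bouchitt\'e and Todinca~\cite{BT}, the authors of~\cite{FTV} solved all these problems by dynamic programming over a list of candidate bags of a tree decomposition, namely the potential maximal cliques. In general this list is exponentially long.

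\paragraph{Graphs excluding a long induced path.}
For every fixed $t$, the problem $(\tw\leq d,\psi)$-MWIS has a quasipolynomial-time algorithm in $P_t$-free graphs~\cite{GL,GLPPR}. Polynomial-time algorithms have come more slowly. For MWIS they were found for $t=5$ by Lokshtanov, Vatshelle, and Villanger~\cite{LVV}, and for $t=6$ by Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk~\cite{GKPP}. The general problem was solved for $t=5$ by Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski, and Seymour~\cite{ACPRS}, and for $t=6$ by Chudnovsky, McCarty, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPPR}.

For $t=7$, Brandst\"adt and Mosca~\cite{BM} solved MWIS in the triangle-free case. Chudnovsky, Czy\.zewska, Kluk, Pilipczuk, and Rz\k{a}\.zewski then proved the following.

\begin{theorem}[\cite{CCKPR}]\label{thm:main}
Fix integers $d,k$ and a \CMSO formula $\psi$. Then $(\tw\leq d,\psi)$-MWIS has a polynomial-time algorithm on $P_7$-free graphs $G$ with $\omega(G)\leq k$.
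\end{theorem}

Their proof, the only one we know of, has three long parts. The first approximates minimal separators up to pieces that become bipartite when certain modules are contracted. The second handles bipartite graphs, by an analysis of induced six-vertex cycles and a completion to chordal bipartite graphs. The third combines the two by a recursion on partial solutions, phrased in terms of automata.

\paragraph{Our contribution.}
We give a short proof of Theorem~\ref{thm:main}. Say that a set of vertices has \emph{complexity} at most $c$ if it arises from $V(G)$ and single vertices by at most $c$ nested applications of four operations: union, difference, taking the neighborhood, and passing to a connected component. For fixed $c$, all such sets can be listed in polynomial time. Our main work is the following purely combinatorial statement.

\begin{theorem}\label{thm:structure}
For all integers $d\geq 0$ and $k\geq 1$ there is an integer $c$ with the following property. Let $G$ be a $P_7$-free graph with $\omega(G)\leq k$, and let $S\subseteq V(G)$ satisfy $\tw(G[S])\leq d$. Then $G$ has a tree decomposition in which every bag has complexity at most $c$ and contains at most $c$ vertices of $S$.
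\end{theorem}

Theorem~\ref{thm:main} follows by one run of standard dynamic programming over all sets of complexity at most $c$. In~\cite{CCKPR}, a polynomial family of bags with this guarantee is obtained for bipartite graphs, with explicit bounds. We do not try to estimate our constants.

We use no result of~\cite{CCKPR}. Our external tools are Ramsey's theorem, a theorem of Ding, Seymour, and Winkler on set systems~\cite{DSW}, and textbook facts on treewidth and \CMSO. All of them except Ramsey's theorem are stated in Section~\ref{sec:prelim}.

\subsection{Technical overview}

Fix $G$ and $S$, and call a set \emph{light} if both its complexity and its intersection with $S$ are bounded. A light set can be added to all bags of a decomposition, so we may delete light sets a bounded number of times. We argue by induction on $k$, and we are done with a part of the graph once a light set meets all its $k$-cliques.

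The main tool is a dichotomy, proved in Section~\ref{sec:hitting}. For any family of sets of bounded size, either a light set meets all members, or there are many members such that almost every vertex of $S$ has neighbors in only a few of them. If no two members are anticomplete, then the second outcome also yields a light set meeting all members.

In Section~\ref{sec:decomposition} we first apply the dichotomy to $k$-cliques. If no light set meets all $k$-cliques of a connected set, then this set contains a \emph{core}: a small connected set in which almost every vertex of $S$ misses some $k$-clique entirely. From every neighbor of a core, an induced path enters the core for two steps. From almost every neighbor in $S$, one enters for three steps. The two equations $2+3+2=7$ and $3+1+3=7$ then do the following job. If we delete the closed neighborhoods of any number of pairwise anticomplete cores, each remaining component that contains a core has bounded complexity and a light neighborhood. We call these components \emph{regions}.

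To decompose a region, we delete the closed neighborhood of one more core, chosen so that the smaller regions left behind are as large as possible in total. By this choice, the part that is anticomplete to the smaller regions has no two anticomplete cores. There a light set meets all cores, further light sets meet all $k$-cliques, and induction applies. Section~\ref{sec:algorithm} gives the dynamic programming.

Several ingredients come from earlier work. The theorem of Ding, Seymour, and Winkler is already used in~\cite[Section~2.6]{CCKPR}, to cover potential maximal cliques by few separators, and we exclude its third outcome in essentially the same way. Induction on the clique number is also used there. Our regions, the covering argument in Lemma~\ref{lem:rich}, and the extremal choice in Lemma~\ref{lem:step} adapt the ``well-shaped sets'' and the ``main remainder'' from the bipartite case in~\cite[Sections~4.3 and~4.4]{CCKPR}. Lemma~\ref{lem:paths} is an easy relative of~\cite[Lemma~4.2]{GKPP}. Corollary~\ref{cor:touch} resembles a lemma of Hajebi and Spirkl~\cite{HS} (see also~\cite[Section~2]{NR}), which gives hitting sets of bounded independence number when a biclique is excluded. The dynamic programming follows~\cite{BT,FTV}, with tie-breaking as in~\cite{ACPRS,CMPPR}. What we add is the dichotomy and the notion of a core, which together replace the case analysis.

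\section{Preliminaries}\label{sec:prelim}

We write $[h]=\{1,\dots,h\}$, and we identify a set of vertices with the subgraph it induces. Connected sets are nonempty, and a \emph{component} is a connected component. For $A\subseteq V(G)$, the set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices, and $\omega(G)$ is the largest size of a clique in $G$.

\subsection{Tree decompositions}

A \emph{tree decomposition} $(T,\beta)$ of $G$ assigns a \emph{bag} $\beta(t)\subseteq V(G)$ to each node $t$ of a tree $T$, so that every edge of $G$ lies in a bag and, for every vertex, the nodes whose bags contain it form a nonempty subtree. It follows that the nodes whose bags meet a given connected set form a subtree. The \emph{treewidth} $\tw(G)$ is the least $d$ such that $G$ has a tree decomposition with bags of size at most $d+1$. A graph of treewidth at most $d$ is $(d+1)$-colorable and has no $K_{d+1,d+1}$ subgraph.

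\subsection{Complexity of a set}

Let $\F_0(G)$ consist of $V(G)$ and all one-vertex sets. Let $\F_{i+1}(G)$ consist of the sets
\[
A\cup B,\qquad A\setminus B,\qquad N(A),\qquad\text{and all components of }A,
\]
for all $A,B\in\F_i(G)$. Note that $\F_i(G)\subseteq\F_{i+1}(G)$. The members of $\F_c(G)$ are the sets of \emph{complexity at most $c$}. Intersections are available too, as $A\cap B=A\setminus(A\setminus B)$.

\begin{lemma}\label{lem:complexity}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For fixed $c$, the family $\F_c(G)$ has polynomial size and can be listed in polynomial time.
\item Let $Z\subseteq V(G)$, and let $X$ be a set such that whether $v\in X$ depends only on $N(v)\cap Z$. Then the complexities of $Z$ and $X$ are bounded by a function of $|Z|$.
\item If $U\in\F_a(G)$, then $\F_b(G[U])\subseteq\F_{a+3b}(G)$.
\end{enumerate}
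\end{lemma}
\begin{proof}
For (i), we have $|\F_{i+1}(G)|\leq 2|\F_i(G)|^2+(n+1)|\F_i(G)|$. For (ii), $Z$ is a union of $|Z|$ singletons and $X$ is a Boolean combination of the sets $N(z)$ with $z\in Z$. Part (iii) follows by induction on $b$, since the neighborhood of $A$ in $G[U]$ is $U\setminus(U\setminus N(A))$.
\end{proof}

Given $G$ and $S\subseteq V(G)$, a set is \emph{$c$-light} if it has complexity at most $c$ and contains at most $c$ vertices of $S$.

\subsection{Set systems}

\begin{theorem}[Ding, Seymour, and Winkler~\cite{DSW}]\label{thm:dsw}
For all positive integers $m$ and $\ell$ there is an integer $\tau$ such that every finite family $\mathcal{E}$ of nonempty finite sets satisfies one of the following:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item some set of at most $\tau$ elements meets every member of $\mathcal{E}$;
\item $\mathcal{E}$ has $m$ pairwise disjoint members;
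\item $\mathcal{E}$ has members $E_1,\dots,E_\ell$ such that, for all $i<j$, some element of $E_i\cap E_j$ lies in none of the other $\ell-2$ sets.
\end{enumerate}
\end{theorem}

\subsection{Types}

A \emph{boundaried graph} is a triple $(H,Y,\bar b)$, where $H$ is a graph, $Y\subseteq V(H)$ is a set of marked vertices, and the \emph{boundary} $\bar b$ is a tuple of distinct vertices of $H$. To \emph{glue} two boundaried graphs with boundaries of equal length, take their disjoint union, identify corresponding boundary vertices, and mark the union of the two marked sets. We only glue when one of the two boundaries is an independent set, so no parallel edges arise.

\begin{theorem}[Courcelle~\cite{Courcelle}; see also~\cite{CE}]\label{thm:types}
Fix integers $c,d$ and a \CMSO formula $\varphi$ with one free vertex set variable. There is a function $\tp$, from boundaried graphs with at most $c$ boundary vertices to a finite set of \emph{types}, with the following properties.
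\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Two boundaried graphs of the same type have boundaries of equal length. If the same boundaried graph is glued to each of them, then both results or neither satisfy $\varphi$, with the marked set as the value of the free variable.
\item On graphs of treewidth at most $d$, one can compute $\tp$ and evaluate $\varphi$ in polynomial time.
\end{enumerate}
\end{theorem}

For fixed $d$, having treewidth at most $d$ can be tested in polynomial time~\cite{Bodlaender}. It can also be expressed in \CMSO, as it is characterized by finitely many forbidden minors~\cite{RS}.

\section{Hitting small sets}\label{sec:hitting}

In this section and the next we fix integers $d\geq 0$ and $k\geq 2$, a $P_7$-free graph $G$ with $\omega(G)\leq k$, and a set $S\subseteq V(G)$ with $\tw(G[S])\leq d$. No constant below depends on $G$ or $S$.

\begin{lemma}\label{lem:dichotomy}
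For every $h\geq 1$ there is a constant $\gamma(h)$, depending only on $h,d,k$, such that every family $\Q$ of nonempty subsets of $V(G)$ of size at most $h$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item some $\gamma(h)$-light set meets every member of $\Q$;
\item there are $Q_1,\dots,Q_{h^2+1}\in\Q$, not necessarily distinct, such that the set of all vertices that have a neighbor in $Q_i$ for more than $h$ indices $i$ is $\gamma(h)$-light.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=h^2+1$. List the vertices of each $Q\in\Q$ as $Q(1),\dots,Q(h)$, with repetitions if necessary. For $F\subseteq S$ and $Q\in\Q$, let
\[
E_F(Q)=\{(s,a)\in (S\setminus F)\times[h] \mid s\text{ is adjacent to }Q(a)\}.
\]
By Ramsey's theorem, choose $\ell$ so that every coloring of the pairs of $[\ell]$ with $2h(d+1)$ colors has a monochromatic set of size $k+2$. Let $\tau$ be given by Theorem~\ref{thm:dsw} for $m$ and $\ell$.

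\begin{claim}\label{cl:no-three}
For every $F\subseteq S$, outcome \textup{(3)} of Theorem~\ref{thm:dsw} fails for $\{E_F(Q)\mid Q\in\Q\}$.
\end{claim}
\begin{claimproof}
Suppose that it holds for $E_F(Q_1),\dots,E_F(Q_\ell)$, with elements $(s_{ij},a_{ij})$ for $i<j$. Fix a proper $(d+1)$-coloring of $G[S]$. Color the pair $ij$ by three pieces of data: the index $a_{ij}$, the color of $s_{ij}$, and whether $Q_i(a_{ij})$ and $Q_j(a_{ij})$ are adjacent. After renumbering, $[k+2]$ is monochromatic, and we consider only these indices. Let $a$ be the common value of $a_{ij}$, and put $q_i=Q_i(a)$.

Now $s_{ij}$ is adjacent to $q_p$ exactly when $p\in\{i,j\}$. In particular, the vertices $q_i$ are distinct, and so are the vertices $s_{ij}$. As $\omega(G)\leq k$, the $q_i$ do not form a clique, so they form an independent set. Hence no $s_{ij}$ is among them. The $s_{ij}$ have the same color, so they also form an independent set. Since $k+2\geq 4$, we obtain an induced path $q_1-s_{12}-q_2-s_{23}-q_3-s_{34}-q_4$, a contradiction.
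\end{claimproof}

Consequently, for every $F\subseteq S$ one of the following holds:
\begin{enumerate}[label=(\Alph*),nosep]
\item there is $F'\subseteq S\setminus F$ with $|F'|\leq\tau$ such that every $Q\in\Q$ contains a vertex with a neighbor in $F'$;
\item there are $Q_1,\dots,Q_m\in\Q$ with $E_F(Q_i)\cap E_F(Q_j)=\emptyset$ for all $i\neq j$.
\end{enumerate}
Indeed, if some $E_F(Q)$ is empty, then (B) holds with $Q$ repeated $m$ times. Otherwise we apply Theorem~\ref{thm:dsw}, and in outcome (1) we take the first coordinates of the hitting set.

Start with $F=\emptyset$. As long as (A) holds, add $F'$ to $F$, but stop after $hd+1$ rounds. Throughout, $|F|\leq(hd+1)\tau$.

Suppose that all $hd+1$ rounds are completed. The sets $F'$ are pairwise disjoint, so every $Q\in\Q$ contains a vertex with more than $d$ neighbors in $F$. Thus the set $X$ of all vertices with more than $d$ neighbors in $F$ meets every member of $\Q$. Any $d+1$ vertices of $F$ have at most $d$ common neighbors in $S$, and hence $|X\cap S|\leq d\binom{|F|}{d+1}$. The complexity of $X$ is bounded by Lemma~\ref{lem:complexity}(ii). This gives (a).

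Otherwise (B) holds for the current set $F$. For every $s\in S\setminus F$ and $a\in[h]$, the vertex $s$ is adjacent to $Q_i(a)$ for at most one index $i$. So $s$ has a neighbor in $Q_i$ for at most $h$ indices $i$. Hence the set described in (b) meets $S$ only within $F$. Its complexity is bounded by Lemma~\ref{lem:complexity}(ii), applied to $Z=Q_1\cup\dots\cup Q_m$. This gives (b).
\end{proof}

\begin{corollary}\label{cor:touch}
Let $\Q$ be a family of connected sets, each with at least $2$ and at most $h$ vertices, no two of which are anticomplete. Then some $\gamma(h)$-light set meets every member of $\Q$.
\end{corollary}
\begin{proof}
We may assume outcome (b) of Lemma~\ref{lem:dichotomy}. Let $Q\in\Q$. For each of the $h^2+1$ indices $i$, some vertex of $Q$ has a neighbor in $Q_i$. (This includes the case $Q\cap Q_i\neq\emptyset$, because $Q_i$ is connected and has at least two vertices.) As $|Q|\leq h$, one vertex of $Q$ serves more than $h$ indices. So the light set in (b) meets $Q$.
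\end{proof}

\section{Decomposing $P_7$-free graphs}\label{sec:decomposition}

We prove Theorem~\ref{thm:structure} by induction on $k$. If $k=1$, then $G$ has no edges and one-vertex bags suffice. So we keep the setting of Section~\ref{sec:hitting} and assume that the theorem holds for $k-1$.

\subsection{Cores}

A vertex \emph{misses} a clique if it has no neighbor in it. Put $r=(k^2+1)(k+4)$.

\begin{definition}
A connected set $A$ is \emph{rich} if it contains a $k$-clique and, with at most $\gamma(k)$ exceptions, every vertex of $S$ misses some $k$-clique contained in $A$. The clique may depend on the vertex. A \emph{core} is a rich set with at most $r$ vertices.
\end{definition}

Note that every connected set containing a core is rich.

\begin{lemma}\label{lem:no-core}
If a connected set $C$ contains no core, then some $\gamma(k)$-light set meets every $k$-clique contained in $C$.
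\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dichotomy} with $h=k$ to the $k$-cliques of $C$. Suppose that (b) holds, with cliques $K_1,\dots,K_{k^2+1}$. All but at most $\gamma(k)$ vertices of $S$ have a neighbor in $K_i$ for at most $k$ indices $i$, and therefore miss one of these cliques. Join $K_1$ to each of the other cliques by a shortest path in $C$. As $G$ is $P_7$-free, each path has at most four internal vertices. The union of the cliques and the paths is a core contained in $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $A$ be a connected set containing a $k$-clique, and let $v\in N(A)$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There is an induced path $v-x-y$ with $x,y\in A$.
\item If $v$ misses some $k$-clique of $A$, then there is an induced path $v-u-x-y$ with $u,x,y\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\omega(G)\leq k$, the vertex $v$ has both a neighbor and a non-neighbor in $A$. As $A$ is connected, some edge of $A$ joins a neighbor to a non-neighbor. This proves (i).

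For (ii), let $C$ be the component of $A\setminus N(v)$ that contains the missed clique. As $A$ is connected and meets $N(v)$, there is $u\in A\cap N(C)$, and necessarily $u\in N(v)$. Apply (i) to $C$ and $u$.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $A,D_1,\dots,D_p$ be pairwise anticomplete rich sets, and let $Y=N(A)\cap\bigcup_{i\in[p]}N(D_i)$. Then
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item there is $I\subseteq[p]$ with $|I|\leq k$ and $Y\subseteq\bigcup_{i\in I}N(D_i)$, and
\item $|Y\cap S|\leq 2k\gamma(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be inclusion-wise minimal with $Y\subseteq\bigcup_{i\in I}N(D_i)$. For each $i\in I$, choose $v_i\in Y\cap N(D_i)$ that lies in no $N(D_j)$ with $j\in I\setminus\{i\}$. Suppose that $v_i$ and $v_j$ are non-adjacent for some $i\neq j$. Take a shortest path from $v_i$ to $v_j$ with interior in $A$; it has at least three vertices. By Lemma~\ref{lem:paths}(i), extend it by two vertices of $D_i$ at one end and two vertices of $D_j$ at the other. The result is an induced path on at least seven vertices, a contradiction. So the vertices $v_i$ form a clique, and $|I|\leq k$.

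No vertex $v\in N(A)\cap N(D_i)$ misses both a $k$-clique of $A$ and a $k$-clique of $D_i$, since the two paths given by Lemma~\ref{lem:paths}(ii) would together form an induced $P_7$. As $A$ and $D_i$ are rich, $|N(A)\cap N(D_i)\cap S|\leq 2\gamma(k)$. Summing over $i\in I$ gives (ii).
\end{proof}

\subsection{Sets without two anticomplete cores}

\begin{lemma}\label{lem:base}
For every $a$ there is $b$, depending only on $a,d,k$, with the following property. If a set $U$ has complexity at most $a$ and contains no two anticomplete cores, then $G[U]$ has a tree decomposition whose bags are $b$-light in $G$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:touch}, some $\gamma(r)$-light set $X$ meets every core contained in $U$. Let $C$ be a component of $U\setminus X$. It contains no core, so by Lemma~\ref{lem:no-core} some $\gamma(k)$-light set $X_C$ meets all its $k$-cliques. Hence $W=C\setminus X_C$ has clique number at most $k-1$.

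Apply Theorem~\ref{thm:structure} for $k-1$ to $G[W]$ and $S\cap W$, and add $(X\cap U)\cup(X_C\cap C)$ to every bag of the resulting decomposition. Do this for every $C$, and attach all these trees to a new node with bag $X\cap U$. This is a tree decomposition of $G[U]$.

Each set $W$ is obtained from $U$, $X$, and $X_C$ by three operations. So, by Lemma~\ref{lem:complexity}(iii), the complexity of every bag in $G$ is bounded in terms of $a,d,k$. The number of vertices of $S$ in a bag exceeds the bound for $k-1$ by at most $\gamma(r)+\gamma(k)$.
\end{proof}

\subsection{Regions}

\begin{definition}
A \emph{region} is a set that contains a core and is a component of $G-N[Z]$, where $Z$ is the union of a (possibly empty) family of pairwise anticomplete cores.
\end{definition}

The family may be arbitrarily large, but only a few of its members matter.

\begin{lemma}\label{lem:region}
There is a constant $\rho$, depending only on $d$ and $k$, such that for every region $A$, the set $A$ has complexity at most $\rho$ and the set $N(A)$ is $\rho$-light.
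\end{lemma}
\begin{proof}
Let $A$ be a component of $G-N[Q_1\cup\dots\cup Q_p]$, where $Q_1,\dots,Q_p$ are pairwise anticomplete cores. Then $A,Q_1,\dots,Q_p$ are pairwise anticomplete rich sets, and $N(A)\subseteq\bigcup_{i\in[p]} N(Q_i)$. By Lemma~\ref{lem:rich}, we have $|N(A)\cap S|\leq 2k\gamma(k)$, and $N(A)\subseteq N(Z')$ for a union $Z'$ of at most $k$ of these cores. Thus $A$ is a component of $G-N[Z']$, where $|Z'|\leq kr$. This bounds the complexities of $A$ and $N(A)$.
\end{proof}

\begin{lemma}\label{lem:step}
For every region $A$ there is a set $\Omega$ with $N(A)\subseteq\Omega\subseteq N[A]$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\Omega$ is the union of the neighborhoods of at most $k+1$ regions, and
\item every component of $A\setminus\Omega$ is a region smaller than $A$, or contains no two anticomplete cores.
\end{enumerate}
\end{lemma}
\begin{proof}
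For a core $Q\subseteq A$, let $M(Q)$ be the union of those components of $A\setminus N[Q]$ that contain a core. Choose $Q$ maximizing $|M(Q)|$, and put
\[
M=M(Q),\qquad \Omega=N(A)\cup N(M).
\]
Let $D_1,\dots,D_p$ be the components of $M$; possibly $p=0$. If $A$ is a component of $G-N[Z]$ as in the definition of a region, then $Q$ is anticomplete to $Z$ and each $D_i$ is a component of $G-N[Z\cup Q]$. So each $D_i$ is a region smaller than $A$.

Every vertex of $N(M)\setminus N(A)$ lies in $A$, and hence in $N(Q)$. By Lemma~\ref{lem:rich}(i), applied to $Q,D_1,\dots,D_p$, there is $I\subseteq[p]$ with $|I|\leq k$ and $\Omega=N(A)\cup\bigcup_{i\in I}N(D_i)$. This proves (i).

Every component of $A\setminus\Omega$ other than $D_1,\dots,D_p$ is contained in $A\setminus N[M]$. Suppose that $A\setminus N[M]$ contains anticomplete cores $Q'$ and $Q''$. Each of the sets $D_1,\dots,D_p,Q''$ is connected, contains a core, and lies in $A\setminus N[Q']$. Hence $M(Q')\supseteq M\cup Q''$, contrary to the choice of $Q$. This proves (ii).
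\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We first fix the constant. Let $A$ be any region, and let $\Omega$ be given by Lemma~\ref{lem:step}. By Lemma~\ref{lem:region}, there is $a\geq 1$, depending only on $d$ and $k$, such that $\Omega$ is $a$-light and every component of $A\setminus\Omega$ has complexity at most $a$. Let $b$ be given by Lemma~\ref{lem:base} for this $a$, and put $c=a+b+1$. The union of an $a$-light set and a $b$-light set is $c$-light.

We show by induction on $|A|$ that, for every region $A$, the graph $G[N[A]]$ has a tree decomposition with $c$-light bags, one of which contains $N(A)$. Create a node with bag $\Omega$. Let $C$ be a component of $A\setminus\Omega$, and note that $N(C)\subseteq\Omega$.
\begin{itemize}
\item If $C$ is a region smaller than $A$, take the decomposition of $G[N[C]]$ given by induction, and join a node whose bag contains $N(C)$ to the new node.
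\item Otherwise $C$ contains no two anticomplete cores. Take the decomposition of $G[C]$ given by Lemma~\ref{lem:base}, add $\Omega$ to all its bags, and join any of its nodes to the new node.
\end{itemize}
In both cases, the attached decomposition shares with the rest only vertices of $\Omega$, and these vertices appear in both bags at the attaching edge. So we obtain a tree decomposition of $G[N[A]]$. Its bags are $c$-light, and $N(A)\subseteq\Omega$.

Finally, a component of $G$ that contains a core is a region. A component that contains no core has complexity at most $1$, so Lemma~\ref{lem:base} applies to it. Joining the decompositions of the components into one tree completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:algorithm}

Let $c$ be given by Theorem~\ref{thm:structure}, and list $\F=\F_c(G)$ using Lemma~\ref{lem:complexity}(i). It remains to run the usual dynamic programming over the candidate bags in $\F$. Let $\varphi$ be the conjunction of $\psi$ and a sentence expressing that the treewidth is at most $d$, and let $\tp$ be given by Theorem~\ref{thm:types}. We assume $V(G)=\{v_1,\dots,v_n\}$ with $n\geq 1$.

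\paragraph{Partial solutions.}
A \emph{pair in $U$} is a pair $(P,Y)$ with $Y\subseteq P\subseteq U$. Its \emph{value} is the vector
\[
\Bigl(\wei(Y),\ \sum_{v_i\in Y}2^i,\ \sum_{v_i\in P}2^i\Bigr),
\]
and values are compared lexicographically. Distinct pairs have distinct values, and values add up under disjoint unions. For lists $L,L'$ of pairs in two disjoint sets, let $L\oplus L'$ consist of all pairs $(P\cup P',Y\cup Y')$ with $(P,Y)\in L$ and $(P',Y')\in L'$.

The algorithm will only ever return feasible pairs. For the analysis we may therefore assume that a feasible pair exists, and we let $(S,X)$ be the one of largest value. A list of pairs in $U$ is \emph{correct for $U$} if it contains $(S\cap U,X\cap U)$.

\paragraph{Pruning.}
Given a list $L$, define $\prune(L)$ as follows. Consider every tuple $\bar b$ of at most $c$ distinct vertices, with underlying set $B$, and every type $\theta$. Among the pairs $(P,Y)\in L$ with
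\[
P\cap B=\emptyset,\qquad \tw(G[P\cup B])\leq d,\qquad \tp(G[P\cup B],Y,\bar b)=\theta,
\]
keep the one of largest value, if there is any. The list $\prune(L)$ consists of all pairs kept. It has $\mathcal{O}(n^c)$ members and is computed in time polynomial in $|L|$ and the size of the input.

\begin{lemma}\label{lem:prune}
If $L$ is correct for $U$ and $|N(U)\cap S|\leq c$, then $\prune(L)$ is correct for $U$.
\end{lemma}
\begin{proof}
Let $\bar b$ enumerate $B=N(U)\cap S$. If $(S\cap U,X\cap U)$ is not kept, then some pair $(P,Y)$ in $U$ has a larger value and the same type with respect to $\bar b$. Let $H$ be $G[S\setminus U]$ with the edges inside $B$ deleted. No edge joins $U$ to $S\setminus(U\cup B)$. Hence gluing $(H,X\setminus U,\bar b)$ to $(G[(S\cap U)\cup B],X\cap U,\bar b)$ gives $G[S]$ with marked set $X$, while gluing it to $(G[P\cup B],Y,\bar b)$ gives $G[(S\setminus U)\cup P]$ with marked set $(X\setminus U)\cup Y$. By Theorem~\ref{thm:types}, the pair $((S\setminus U)\cup P,(X\setminus U)\cup Y)$ is feasible. Its value is larger than that of $(S,X)$, a contradiction.
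\end{proof}

\paragraph{The algorithm.}
Let $\mathcal{A}$ consist of $V(G)$ and all components of the graphs $G-\Omega$ with $\Omega\in\F$. We compute a list $L(A)$ of pairs in $A$ for every $A\in\mathcal{A}$, in order of increasing size.

Consider every $\Omega\in\F$ with $N(A)\subseteq\Omega$ and $A\cap\Omega\neq\emptyset$. The components $A_1,\dots,A_p$ of $A\setminus\Omega$ are components of $G-\Omega$ and are smaller than $A$, so their lists are known. Put
\[
L_0=\{(\emptyset,\emptyset)\},\qquad L_i=\prune\bigl(L_{i-1}\oplus L(A_i)\bigr)\quad\text{for }i\in[p],
\]
and
\[
L_\Omega=L_p\oplus\{(P,Y)\mid Y\subseteq P\subseteq A\cap\Omega,\ |P|\leq c\}.
\]
Let $L(A)=\prune(\bigcup_\Omega L_\Omega)$. In the end, return the feasible pair of largest value in $L(V(G))$, or report that there is no solution if this list has no feasible pair. The family $\mathcal{A}$ and all lists have polynomial size, so the algorithm runs in polynomial time.

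\paragraph{Correctness.}
Let $(T,\beta)$ be the tree decomposition that Theorem~\ref{thm:structure} gives for $S$. We show by induction on $|A|$ that $L(A)$ is correct for $A$ whenever $A=V(G)$ or $A$ is a component of $G-\beta(t)$ for some node $t$.

First we find a bag $\Omega$ with $N(A)\subseteq\Omega$ and $A\cap\Omega\neq\emptyset$. If $A=V(G)$, any nonempty bag will do. Otherwise, the nodes whose bags meet $A$ form a subtree $T_A$ that avoids $t$. Let $\Omega$ be the bag of the node of $T_A$ closest to $t$. Every vertex of $N(A)$ lies in $\beta(t)$ and in some bag of $T_A$, and hence in $\Omega$.

Since $\Omega\in\F$, the algorithm considers $\Omega$. By induction, each $L(A_i)$ is correct for $A_i$. We have $N(A_1\cup\dots\cup A_i)\subseteq\Omega$ and $|\Omega\cap S|\leq c$. So Lemma~\ref{lem:prune} shows, for $i=1,\dots,p$ in turn, that $L_i$ is correct for $A_1\cup\dots\cup A_i$. Hence $L_\Omega$ is correct for $A$. As $N(A)\subseteq\Omega$, one more application of Lemma~\ref{lem:prune} shows that $L(A)$ is correct for $A$.

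In particular $(S,X)\in L(V(G))$, so the algorithm returns an optimum solution. This proves Theorem~\ref{thm:main}.\qed

\section{Conclusion}

Little of the argument is specific to $P_7$. Lemma~\ref{lem:dichotomy} holds in $P_t$-free graphs of bounded clique number for every $t$, by taking a larger monochromatic set in Claim~\ref{cl:no-three}. Lemma~\ref{lem:no-core} only needs a larger value of $r$, and Section~\ref{sec:algorithm} uses nothing about $G$ beyond the conclusion of Theorem~\ref{thm:structure}. The exact length of the forbidden path matters only in Lemma~\ref{lem:rich}. This suggests the following question, whose affirmative answer would settle the first two problems posed in the conclusion of~\cite{CCKPR}.

\begin{problem}
Does Theorem~\ref{thm:structure} hold for $P_t$-free graphs for every $t$, with $c$ depending also on $t$?
\end{problem}

\end{document}
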